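\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\fq}{\F_q}
\newcommand{\fp}{\F_p}
\newcommand{\cfq}{\overline{\F}_q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Curves with few points over a prime field]{Twisted modular
curves, pointless curves and curves with few points over a prime
field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\gamma(q)$ be the least genus of a smooth projective curve over
the finite field $\fq$ having no rational points. The Weil bound gives
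$\gamma(q)>q^{1/2}/2$, whereas the known constructions over a prime
field $\fp$ need genus $p^{1-o(1)}$. We prove that
$\gamma(q)=O(q^{3/4})$ for every prime power $q$, and that pointless
curves exist in every genus above an explicit constant times
$q^{3/4}$. For almost all primes $p$ we obtain $\gamma(p)\le p^{3/4}$.
The curves are twists of modular curves, chosen so that a rational
point would give an endomorphism of an elliptic curve violating
Hasse's inequality. Finally, we show that for large $p$ every integer
between $0$ and $p^{7/8}$ is the number of rational points of a curve
over $\fp$ of any prescribed genus $g\ge p^{7/8+\varepsilon}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a power of a prime $p$. By a {\em curve} over the finite
field $\fq$ we mean a smooth, projective, geometrically irreducible
curve. A curve $X$ is called {\em pointless} if its set $X(\fq)$ of
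rational points is empty. We write $\gamma(q)$ for the least genus of
a pointless curve over $\fq$, and $\gamma^*(q)$ for the least integer
such that there are pointless curves over $\fq$ of every genus
$g\ge\gamma^*(q)$. This paper is about the growth of these two
quantities, above all when $q$ is prime.

By the theorem of A. Weil, a curve of genus $g$ has at least
$q+1-2gq^{1/2}$ rational points. Hence
\begin{equation}\label{eq: Weil}
\gamma^*(q)\ge\gamma(q)>q^{1/2}/2.
\end{equation}
The problem of finding the pairs $(g,q)$ for which a pointless curve
exists was posed by E. Howe, K. Lauter and J. Top \cite{HoLaTo05}, who
solved it for $g=3$ and $g=4$.

For odd $q$, the constructions of R. Becker and D. Glass \cite{BeGl13}
give $\gamma^*(q)\le(p-1)(q-1)$. I. Pogildiakov asked for the value of
$\gamma^*(q)$ in \cite[Question 1.2]{Pogildiakov17}, and proved that
\begin{equation}\label{eq: Pogildiakov}
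\gamma^*(q)\le\begin{cases}
\max\{(q-3)/2,\,2\}&\text{for odd }q,\\
\max\{q-1,\,2\}&\text{for even }q.
\end{cases}
\end{equation}
A pigeonhole argument on the values of the Legendre symbol, as in the
work of S. Stepanov \cite{Stepanov77}, saves a logarithm and gives
\begin{equation}\label{eq: Stepanov}
\gamma(p)=O(p/\log p).
\end{equation}
All these curves are hyperelliptic, and $p/\log p$ is also the
threshold which the probabilistic model of \cite[\S2]{HoLaTo05}
suggests for such curves.

Smaller genera are known for fields with suitable subfields. For
instance, S. Yekhanin \cite{Yekhanin07} found pointless Fermat curves
of genus $q^{2/3+o(1)}$ along a sequence of powers of each prime
$p>3$. For prime fields, as far as we know, no bound
$\gamma(p)=O(p^{1-\delta})$ with $\delta>0$ was available.

The situation is similar for other numbers of points. N. Anbar and H.
Stichtenoth \cite{AnSt13} showed that there is a curve over $\fq$ of
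genus $g$ with exactly $n$ rational points whenever
\begin{equation}\label{eq: Anbar-Stichtenoth}
g\ge a_qn+b_q,
\end{equation}
for certain constants $a_q$ and $b_q$. For $q=p$, their constant $b_p$
has order $p^{5/2}$ (see \cite[\S1]{Pogildiakov17}).

\subsection{Our contributions}
We show that the true exponent is smaller than one over every finite
field (see Theorem \ref{th: all q} and Corollary \ref{coro: all
genera}).

\begin{theorem}\label{th: intro all q}
Set $c:=160$ if $p\ne3$ and $c:=1250$ if $p=3$. For every power $q$ of
$p$,
$$\gamma(q)\le c\,q^{3/4}\quad\text{and}\quad
\gamma^*(q)\le 10\,c\,q^{3/4}.$$
\end{theorem}

The idea is as follows. An endomorphism of degree $q$ of an elliptic
curve has its trace in an interval of length $4q^{1/2}$. If it acts on
the $N$--torsion as a given {\em scalar}, then its trace is determined
not only modulo $N$, but modulo $N^2$. A level $N$ of order $q^{1/4}$
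can therefore exclude all traces, and the modular curve of level $N$
has genus of order $N^3$. Two difficulties have to be met. First, a
scalar of determinant $q$ exists only if $q$ is a square modulo $N$.
We correct the determinant with an Atkin--Lehner involution. Second,
the resulting class modulo $N^2$ may happen to meet the interval. We
move it by perturbing the scalar.

The ingredients have a long history. Scalar Frobenius endomorphisms
account for the many points of modular curves over $\F_{p^2}$ found by
Y. Ihara \cite{Ihara81} and by M. Tsfasman, S. Vl\u{a}du\c{t} and T.
Zink \cite{TsVlZi82}. The link between a scalar action and square
factors of the discriminant is made explicit in \cite{DuTo02}. Twists
of modular curves over finite fields are used in \cite{Howe93} to
count elliptic curves. Correcting a determinant by an Atkin--Lehner
involution is a device of K.-y. Shih \cite{Shih74}, and local points
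on Atkin--Lehner twists were studied by E. Ozman \cite{Ozman12}.

For most primes the perturbation is unnecessary, and the large sieve
gives a much smaller constant (Theorem \ref{th: almost all}).

\begin{theorem}\label{th: intro almost all}
The inequality $\gamma(p)\le p^{3/4}$ holds for all primes $p\le x$
with $O(x^{3/4}\log x)$ exceptions.
\end{theorem}

Finally, we choose twists for which exactly one trace survives. Their
rational points are counted by class numbers, and this leads to a
power saving for prescribed numbers of points (Theorem \ref{th:
prescribed}).

\begin{theorem}\label{th: intro prescribed}
Let $\varepsilon>0$ and let $p$ be a prime which is large enough in
terms of $\varepsilon$. For all integers $n$ and $g$ with
$0\le n\le p^{7/8}$ and $g\ge p^{7/8+\varepsilon}$, there is a curve
over $\fp$ of genus $g$ with exactly $n$ rational points.
\end{theorem}

In this range of $n$, Theorem \ref{th: intro prescribed} replaces
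\eqref{eq: Anbar-Stichtenoth} by a condition which is sublinear in
$p$. We do not determine the exact order of $\gamma(p)$. A gap remains
between the exponent $1/2$ of \eqref{eq: Weil} and our exponent $3/4$.

\section{Notations and preliminary results}

We fix an algebraic closure $\cfq$ of $\fq$. For a positive integer
$r$, we write $\tau(r)$ for its number of divisors, so that
$\tau(r)=r^{o(1)}$. With $\ell$ running over primes and $\varphi$
denoting Euler's function, we set
$$\psi(r):=r\prod_{\ell\mid r}(1+\ell^{-1}),\qquad
\nu(r):=\sum_{d\mid r}\varphi\big(\gcd(d,r/d)\big).$$
Then $\psi(r)\le r\,\tau(r)$ and $\nu(r)\le r^{1/2}\tau(r)$. If $r$ is
prime, then $\psi(r)=r+1$ and $\nu(r)=2$. For $N\ge3$ we set
$$G_N:=\tfrac12\,|\mathrm{SL}_2(\Z/N\Z)|
=\tfrac12N^3\prod_{\ell\mid N}(1-\ell^{-2}).$$

Let $B_k$ be the number of closed points of degree $k$ on a curve of
genus $g$ over $\fq$. By \cite[Corollary 5.2.10]{Stichtenoth09}, we
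have $B_k\ge1$ for $k\ge4g+3$, and
\begin{equation}\label{eq: places}
B_k>\frac{q^{k/2}}{k}\big(q^{k/2}-2-7g\big)\quad\text{for all }k\ge1.
\end{equation}

\subsection{Elliptic curves}
We use the following facts from \cite[Chapters II, III and
V]{Silverman09}. Let $E$ be an elliptic curve over $\cfq$. An
endomorphism $\pi$ of $E$ of degree $d$ has a trace $t\in\Z$, and
\begin{equation}\label{eq: Hasse}
\pi^2-t\pi+d=0,\qquad t^2\le4d.
\end{equation}
For $n$ prime to $p$, the action of $\pi$ on $E[n]$ has trace $t$ and
determinant $d$ modulo $n$. This action is zero if and only if
$\pi\in n\End(E)$. An isogeny of degree $d$ raises the Weil pairing to
the power $d$. A purely inseparable isogeny of degree $q$ is the
$q$--power Frobenius isogeny followed by an isomorphism.

Let $\mathcal O_\Delta$ be the imaginary quadratic order of
discriminant $\Delta$ and let $h(\Delta)$ be its class number. The
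next two results are needed only in Section \ref{sec: prescribed}. The
first is due to M. Deuring (see \cite[Chapter 13]{Lang87}).

\begin{theorem}\label{th: Deuring}
Suppose that $p$ is odd and that $\Delta$ is a nonzero square modulo
$p$. If $\End(E)$ contains a copy of $\mathcal O_\Delta$, then
$\End(E)$ is an imaginary quadratic order. There are exactly
$h(\Delta)$ isomorphism classes of elliptic curves $E$ over $\cfq$
with $\End(E)\cong\mathcal O_\Delta$.
\end{theorem}

The second is the theorem of C. Siegel \cite{Siegel35}, which extends
to nonmaximal orders by \cite[Theorem 7.24]{Cox89}:
\begin{equation}\label{eq: Siegel}
h(\Delta)=|\Delta|^{1/2+o(1)}\quad\text{as }\Delta\to-\infty.
\end{equation}

\subsection{Modular curves}\label{subsec: modular}
For the facts in this subsection we refer to \cite{DeRa73} and
\cite{KaMa85}. Let $N\ge3$ and $r\ge1$ be coprime integers, both prime
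to $p$. Consider triples $(E,C,\alpha)$, where $E$ is an elliptic
curve, $C\subset E$ is a cyclic subgroup of order $r$, and
$\alpha:(\Z/N\Z)^2\to E[N]$ is an isomorphism. These triples have a
fine moduli scheme $\cY$ over $\fq$, which is smooth and affine of
dimension one. Let $\cX$ be its smooth compactification. The points of
$\cX\setminus\cY$ are the {\em cusps}.

The Weil pairing of $\alpha(1,0)$ and $\alpha(0,1)$ is a primitive
$N$th root of unity $\zeta$. The geometric components of $\cX$ are the
curves $\cX_\zeta$ on which it takes a given value. Each $\cX_\zeta$
has the same genus and the same number of cusps as the complex modular
curve of $\Gamma_0(r)\cap\Gamma(N)$. That curve has degree
$\psi(r)G_N$ over the $j$--line, has no elliptic points, and has
$\nu(r)G_N/N$ cusps. Its genus is therefore
\begin{equation}\label{eq: genus}
g(r,N)=1+G_N\Big(\frac{\psi(r)}{12}-\frac{\nu(r)}{2N}\Big)
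\le\frac{\psi(r)\,G_N}{12}.
\end{equation}

Forgetting $\alpha$ defines an $\fq$--morphism $\cX\to X_0(r)$ which
takes cusps to cusps. If $r$ is prime, then $X_0(r)$ has two cusps.
Both are rational, and they are exchanged by the Atkin--Lehner
involution $w_r:(E,C)\mapsto(E/C,E[r]/C)$.

\section{Double covers of prescribed genus}

The purpose of this section is to pass from one curve with few points
to curves of all larger genera. Filling in the genera by double covers
is the method of \cite{ElHoKrPoWeZi04}. We need a version which
controls the number of points exactly.

\begin{proposition}\label{prop: covers}
Let $X$ be a curve over $\fq$ of genus $g_0$ with $n_0$ rational
points. Assume that $q$ is odd or that $n_0=0$. If $0\le n\le2n_0$ and
$g\ge10g_0+4n_0+6$, then there is a curve over $\fq$ of genus $g$ with
exactly $n$ rational points.
\end{proposition}

\begin{proof}
Suppose first that $q$ is even, so that $n=n_0=0$. As
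$k:=g-2g_0+1\ge4g_0+3$, there is a closed point $P$ of degree $k$. By
the Riemann--Roch theorem, some function $f$ has pole divisor $P$. The
cover $y^2+y=f$ is ramified only at $P$, with different exponent $2$.
Its genus is $2g_0-1+k=g$, and it is pointless because $X$ is.

Now let $q$ be odd. Put $S:=X(\fq)$ and $d:=4g_0+2n_0+3$. For $k\ge d$
we have $q^{k/2}\ge k$ and $q^{k/2}\ge5\cdot9^{g_0}3^{n_0}$. Since
$2+7g_0\le2\cdot9^{g_0}$, it follows from \eqref{eq: places} that
\begin{equation}\label{eq: many places}
B_k>2^{2g_0+n_0}\quad\text{for }k\ge d.
\end{equation}

Write $n=\sum_{x\in S}n_x$ with $n_x\in\{0,1,2\}$, and let $Q$ be a
closed point of degree $d$. As $d-2n_0>2g_0-2$, the Riemann--Roch
space $L(Q)$ maps onto
$\bigoplus_{x\in S}\mathcal O_{X,x}/\mathfrak m_x^2$. We can thus
choose a nonzero $f_0\in L(Q)$ which at each $x\in S$ takes a
nonsquare value if $n_x=0$, has a simple zero if $n_x=1$, and takes
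the value $1$ if $n_x=2$. The closed points at which $f_0$ has odd
order have degree at most $d$ each. Their total degree is an even
number $2k_0\le2d$. Put $k:=g-2g_0+1-k_0$. Our hypothesis reads
$g\ge2g_0+2d$, so $k>d$.

Let $\mathcal D$ be the group of divisors of degree zero with support
outside $S$. Let $\mathcal P\subset\mathcal D$ consist of the divisors
of the functions whose values on $S$ are nonzero squares. The group
$\mathrm{Pic}^0(X)$ is generated by $2g_0$ elements, and the kernel of
$\mathcal D/\mathcal P\to\mathrm{Pic}^0(X)$ is generated by $n_0$
elements. Hence $\mathcal D/(\mathcal P+2\mathcal D)$ has order at
most $2^{2g_0+n_0}$. By \eqref{eq: many places}, there are distinct
closed points $P,P'$ of degree $k$ such that
$$P-P'=\dv(f_1)+2D,$$
where $D\in\mathcal D$ and the values of $f_1$ on $S$ are nonzero
squares.

The cover $y^2=f_0f_1$ is ramified at $P$, at $P'$ and at the points
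where $f_0$ has odd order. Its genus is $2g_0-1+k_0+k=g$, and it has
exactly $n_x$ rational points above each $x\in S$.
\end{proof}

\section{Twisted modular curves}

We call a quadruple of integers $(r,M,N,v)$ {\em admissible} for $q$
if the following conditions hold:
\begin{itemize}
\item $r\ge1$, the integer $N\ge3$ is odd, and $p$, $r$, $N$ are
pairwise coprime;
\item $M$ is a positive divisor of $N$, and
$rv^2\equiv q\pmod{M^2}$.
\end{itemize}
To such a quadruple we attach the integer matrix
$$\sigma:=\begin{pmatrix}rv&M\\ r(rv^2-q)/M&rv\end{pmatrix}.$$
It satisfies
\begin{equation}\label{eq: sigma}
\det\sigma=qr,\qquad\tr\sigma=2rv,\qquad
\sigma\equiv rv\cdot\mathrm{Id}\pmod M.
\end{equation}
In particular, $\sigma$ is invertible modulo $N$.

Let $\cY$ and $\cX$ be as in Section \ref{subsec: modular}. Denote by
$\phi:E\to E/C$ the quotient isogeny. The rule
$$w(E,C,\alpha):=\big(E/C,\ E[r]/C,\
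\phi\circ\alpha\circ\sigma^{-1}\big)$$
defines an $\fq$--morphism $w:\cY\to\cY$. Since
$w^2(E,C,\alpha)=(E,C,r\alpha\circ\sigma^{-2})$, it is an automorphism
of finite order, and it extends to $\cX$.

Let $F$ be the $q$--power Frobenius map of $\cX$. By Galois descent
(see \cite[Chapter III, \S1.3]{Serre97}), there is a smooth projective
scheme $\cX'$ over $\fq$, identified with $\cX$ over $\cfq$, whose
Frobenius map is $\Phi:=F\circ w$. The map $w$ raises the Weil pairing
to the power $r/\det\sigma\equiv q^{-1}\pmod N$, and $F$ raises it to
the power $q$. Thus $\Phi$ preserves every component $\cX_\zeta$, and
each of them descends to a curve over $\fq$ inside $\cX'$.

We fix $\zeta$ and denote the resulting curve by $X(r,M,N,v)$. It has
genus $g(r,N)$, and its rational points are the fixed points of $\Phi$
on $\cX_\zeta(\cfq)$.

\begin{lemma}\label{lemma: fixed points}
A point $(E,C,\alpha)\in\cY(\cfq)$ is fixed by $\Phi$ if and only if
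there is $\pi\in\End(E)$ with the following properties:
\begin{enumerate}
\item[($i$)] $\pi$ has inseparable degree $q$, and its kernel on
$E(\cfq)$ is $C$;
\item[($ii$)] $\pi(E[r])=C$;
\item[($iii$)] $\pi\circ\alpha=\alpha\circ\sigma$.
\end{enumerate}
If $r$ is prime, then $\Phi$ fixes no cusp.
\end{lemma}

\begin{proof}
Let $\rho:E\to(E/C)^{(q)}$ be $\phi$ followed by the Frobenius
isogeny. Then
$$\Phi(E,C,\alpha)=\big((E/C)^{(q)},\ \rho(E[r]),\
\rho\circ\alpha\circ\sigma^{-1}\big).$$
The endomorphisms satisfying ($i$) are exactly the maps
$\iota\circ\rho$, where $\iota:(E/C)^{(q)}\to E$ is an isomorphism.
Conditions ($ii$) and ($iii$) say that $\iota$ is an isomorphism of
triples from $\Phi(E,C,\alpha)$ to $(E,C,\alpha)$. This proves the
first assertion.

On $X_0(r)$, the map $\Phi$ induces the composition of $w_r$ with the
Frobenius map. For prime $r$ this composition exchanges the two cusps,
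which gives the second assertion.
\end{proof}

The next proposition is the key step. Although the level is $N$, the
trace is determined modulo $MN$.

\begin{proposition}\label{prop: trace}
Let $\pi$ satisfy conditions $(i)$--$(iii)$ of Lemma \ref{lemma: fixed
points}. Then the trace of $\pi$ is $rs$, where $s$ is an integer such
that
\begin{equation}\label{eq: condition on s}
s\equiv2v\pmod{MN}\quad\text{and}\quad rs^2\le4q.
\end{equation}
\end{proposition}

\begin{proof}
Let $t$ be the trace of $\pi$. By ($i$), the degree of $\pi$ is $qr$.
By ($i$) and ($ii$), the endomorphism $\pi^2$ kills $E[r]$, and hence
so does $t\pi=\pi^2+qr$. Therefore $t$ kills the cyclic group
$C=\pi(E[r])$ of order $r$. Thus $t=rs$ with $s\in\Z$, and \eqref{eq:
Hasse} gives $rs^2\le4q$.

Lift the basis $\alpha$ of $E[N]$ to a basis of $E[MN]$ along
multiplication by $M$. Let $\Pi$ be an integer matrix representing
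$\pi$ in this basis. By ($iii$), we have $\Pi=\sigma+NY$ for an
integer matrix $Y$. Denoting by $\sigma^*$ the adjugate of $\sigma$,
we have
$$\det\Pi=\det\sigma+N\tr(\sigma^*Y)+N^2\det Y.$$
Now $\sigma^*\equiv rv\cdot\mathrm{Id}\pmod M$ by \eqref{eq: sigma},
and $M$ divides $N$. It follows that
$$qr\equiv\det\Pi\equiv qr+Nrv\tr Y\pmod{MN}.$$
The integer $rv$ is a unit modulo $M$, because $(rv)^2\equiv qr$.
Hence $M$ divides $\tr Y$, and
$$rs\equiv\tr\Pi=2rv+N\tr Y\equiv2rv\pmod{MN}.$$
As $r$ is prime to $MN$, we may cancel it.
\end{proof}

Lemma \ref{lemma: fixed points} and Proposition \ref{prop: trace}
together give an elementary criterion.

\begin{corollary}\label{coro: criterion}
Let $(r,M,N,v)$ be admissible for $q$, with $r$ prime. If no integer
$s$ satisfies \eqref{eq: condition on s}, then $X(r,M,N,v)$ is a
pointless curve over $\fq$ of genus $g(r,N)\le(r+1)G_N/12$.
\end{corollary}

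\section{On the existence of pointless curves of small genus}

We apply Corollary \ref{coro: criterion} in two ways. Taking $M$
slightly smaller than $N$ gives a bound for every field. Taking $M=N$
gives a better constant for most prime fields.

\subsection{A bound for every finite field}

\begin{theorem}\label{th: all q}
We have $\gamma(q)\le157\,q^{3/4}$ if $p\ne3$, and
$\gamma(q)\le1245\,q^{3/4}$ if $p=3$.
\end{theorem}

\begin{proof}
If $p\ne3$, let $\ell:=3$ and choose $r\in\{2,5,7,13\}$ with $r\ne p$
and $r\equiv q\pmod3$. If $p=3$, let $\ell:=5$, and take $r:=11$ if
$q$ is a square and $r:=2$ otherwise. In all cases $p$, $r$, $\ell$
are distinct primes, and $q/r$ is a nonzero square modulo $\ell$.

Let $M\ge1$ be the least power of $\ell$ such that
\begin{equation}\label{eq: choice of M}
\frac{\ell-1}{2}\,M^2>2\sqrt{q/r},
\end{equation}
and put $N:=\ell M$. Then
\begin{equation}\label{eq: bound M}
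M^2\le\frac{4\ell^2}{\ell-1}\sqrt{q/r}.
\end{equation}
This follows from the minimality of $M$ if $M>1$, and from $r\le13$ if
$M=1$.

By Hensel's lemma there is an integer $v_0$ with
$rv_0^2\equiv q\pmod{M^2}$. The quadruple $(r,M,N,v)$ is admissible
for every $v\equiv v_0\pmod{M^2}$. Since $\ell$ is odd, the
corresponding integers $2v$ represent all the classes modulo
$MN=\ell M^2$ which are congruent to $2v_0$ modulo $M^2$. We may
therefore choose $v$ so that $2v\equiv u\pmod{\ell M^2}$, with
$$\frac{\ell-1}{2}\,M^2\le u<\frac{\ell+1}{2}\,M^2.$$
Every integer $s\equiv u\pmod{\ell M^2}$ has $|s|\ge(\ell-1)M^2/2$,
and so $rs^2>4q$ by \eqref{eq: choice of M}. By Corollary \ref{coro:
criterion}, the curve $X(r,M,N,v)$ is pointless.

In view of \eqref{eq: bound M}, its genus is at most
$$\frac{r+1}{24}\,(1-\ell^{-2})\,\ell^3M^3
\le\frac{\ell^4(\ell^2-1)}{24}\Big(\frac{4}{\ell-1}\Big)^{3/2}
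\cdot\frac{r+1}{r^{3/4}}\cdot q^{3/4}.$$
For $\ell=3$, the factor depending on $\ell$ equals $54\sqrt2$, and
$(r+1)r^{-3/4}<2.05$. For $\ell=5$ it equals $625$, and
$(r+1)r^{-3/4}<1.99$. The stated bounds follow.
\end{proof}

Proposition \ref{prop: covers} with $n=n_0=0$ shows that
$\gamma^*(q)\le10\gamma(q)+6$. This gives the remaining part of
Theorem \ref{th: intro all q}.

\begin{corollary}\label{coro: all genera}
There is a pointless curve over $\fq$ of every genus
$g\ge1600\,q^{3/4}$ if $p\ne3$, and of every genus
$g\ge12500\,q^{3/4}$ if $p=3$.
\end{corollary}

\subsection{A bound for almost all prime fields}
We use the large sieve inequality in the following form (see
\cite{Montgomery78}). Let $\mathcal B$ be a set of $Z$ integers in
$[1,x]$, and put $S(\theta):=\sum_{b\in\mathcal B}e^{2\pi ib\theta}$.
If the real numbers $\theta_j$ are at mutual distance at least
$\delta$ modulo $1$, then
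\begin{equation}\label{eq: large sieve}
\sum_j|S(\theta_j)|^2\le(x+\delta^{-1})\,Z.
\end{equation}

\begin{theorem}\label{th: almost all}
The number of primes $p\le x$ with $\gamma(p)>p^{3/4}$ is
$O(x^{3/4}\log x)$.
\end{theorem}

\begin{proof}
Let $x$ be large, let $\mathcal B$ be the set of primes
$p\in(0.9x,x]$ with $\gamma(p)>p^{3/4}$, and put $Z:=|\mathcal B|$. By
summing over a geometric sequence of intervals, it suffices to show
that $Z=O(x^{3/4}\log x)$. Let $\mathcal N$ be the set of primes in
$[1.8\,x^{1/4},1.9\,x^{1/4}]$.

Fix $N\in\mathcal N$ and an integer $u$ prime to $N$ with
$0.44N^2<u<N^2/2$. We claim that no $p\in\mathcal B$ satisfies
$2p\equiv u^2\pmod{N^2}$. Suppose that $p$ does, and choose $v$ with
$2v\equiv u\pmod{N^2}$. Then $(2,N,N,v)$ is admissible for $p$. Every
$s\equiv u\pmod{N^2}$ has
$$|s|\ge u>0.44\cdot1.8^2\sqrt x>\sqrt{2p}.$$
By Corollary \ref{coro: criterion} we get
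$\gamma(p)\le N^3/8<0.86\,x^{3/4}<p^{3/4}$, a contradiction.

For large $x$ there are at least $N^2/20$ such integers $u$. Their
squares are distinct modulo $N^2$, because $N$ is an odd prime. Hence
$\mathcal B$ meets at most $19N^2/20$ classes modulo $N^2$. Let $Z_b$
be the number of elements of $\mathcal B$ in the class $b$. By
orthogonality and the Cauchy--Schwarz inequality,
$$\sum_{a=1}^{N^2-1}\big|S(a/N^2)\big|^2
=N^2\sum_{b\bmod N^2}Z_b^2-Z^2\ge\frac{Z^2}{19}.$$
The fractions $a/N^2$ with $N\in\mathcal N$ and $0<a<N^2$ are pairwise
distinct. Their mutual distances modulo $1$ are at least
$1/(1.9^4x)>1/(14x)$. Thus \eqref{eq: large sieve} gives
$|\mathcal N|\,Z^2/19\le15xZ$. By the prime number theorem,
$|\mathcal N|$ has order $x^{1/4}/\log x$, and the required bound on
$Z$ follows.
\end{proof}

\subsection{Comparison with the linear bounds}
Theorems \ref{th: all q} and \ref{th: almost all} improve \eqref{eq:
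Pogildiakov} and \eqref{eq: Stepanov} by a power of the size of the
field. Because of its constant, Corollary \ref{coro: all genera} is
better than \eqref{eq: Pogildiakov} only for large $q$. The criterion
itself is already useful for small fields. Suppose that $p=2v^2-N^2$
is a prime not dividing $N$, where $N$ is odd and $0<4v<N^2$. Then
$(2,N,N,v)$ is admissible for $p$, and every $s\equiv2v\pmod{N^2}$
satisfies $2s^2\ge8v^2>4p$. Hence $X(2,N,N,v)$ is pointless. The
following table lists some examples, with the genus computed from
\eqref{eq: genus}.
$$\begin{array}{r|r|r|r|r}
N&v&p&\text{genus}&(p-3)/2\\ \hline
5&6&47&4&22\\
7&12&239&19&118\\
11&28&1447&106&722\\
21&109&23321&817&11659
\end{array}$$
By \cite[Theorem 2]{HoLaTo05}, the field $\F_{47}$ in the first row is
the largest prime field over which a pointless curve of genus $4$
exists.

On the other hand, Corollary \ref{coro: criterion} cannot give an
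exponent below $3/4$. Its hypothesis forces
$N^2\ge MN>4\sqrt{q/r}$, and the genus then has the order of
$rN^3>8r^{1/4}q^{3/4}$.

\section{Curves with a prescribed number of rational points}
\label{sec: prescribed}

Every cover of a pointless curve is pointless. To reach other values
through Proposition \ref{prop: covers}, we need a curve whose number
of points is positive but much smaller than $p$. Throughout this
section $q=p$ is an odd prime, and $r$ need not be prime.

\begin{proposition}\label{prop: count}
Let $r,v,m,N$ be positive integers, with $N\ge3$ odd, such that
$$p=rv^2+mN^2\quad\text{and}\quad2v+2\sqrt{p/r}<N^2.$$
Then $(r,N,N,v)$ is admissible for $p$, and $X:=X(r,N,N,v)$ satisfies
$$\frac{G_N}{3}\,h(-4rm)\le|X(\fp)|\le
4G_N\sum_\Delta h(\Delta)+\frac{\nu(r)G_N}{N},$$
where $\Delta$ runs over the discriminants of the orders containing
$\Z[\sqrt{-rm}]$.
\end{proposition}

\begin{proof}
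The integers $r,v,m,N$ are smaller than $p$, and $\gcd(r,N)$ divides
$p$. Hence the quadruple is admissible. Since
$-rmN^2\equiv(rv)^2\pmod p$, the integer $-4rm$ is a nonzero square
modulo $p$. Theorem \ref{th: Deuring} therefore applies to every
$\Delta$ in the sum. As $M=N$, condition ($iii$) of Lemma \ref{lemma:
fixed points} says that $\pi$ acts on $E[N]$ as multiplication by
$rv$.

We start with the upper bound, whose last term accounts for the cusps.
Let $(E,C,\alpha)$ be a rational point of $X$, and let $\pi$ and $s$
be as in Proposition \ref{prop: trace}. Then
$|s-2v|\le2\sqrt{p/r}+2v<N^2$, so $s=2v$. Write $\pi=rv+N\beta$ with
$\beta\in\End(E)$. By \eqref{eq: Hasse},
$$N^2\beta^2=(\pi-rv)^2=r^2v^2-rp=-rmN^2,$$
that is, $\beta^2=-rm$. By Theorem \ref{th: Deuring}, there are at
most $\sum_\Delta h(\Delta)$ possibilities for $E$, and two
possibilities for $\beta$ on each of them. The subgroup $C$ is
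determined by $\beta$, and there are $2G_N$ choices of $\alpha$ with
Weil pairing $\zeta$. This gives the upper bound.

For the lower bound, let $E$ be one of the $h(-4rm)$ curves with
$\End(E)=\Z[\beta]$, where $\beta^2=-rm$. The endomorphisms
$rv\pm N\beta$ have degree $rp$. Their product is multiplication by
$rp$, which is inseparable, so one of them is inseparable. Call it
$\pi$. Since $p\nmid r$, its inseparable degree is $p$, and its kernel
$C$ on $E(\cfq)$ has order $r$.

The group $C$ is cyclic. Otherwise it would contain $E[\ell]$ for a
prime $\ell\mid r$. This would give $\pi\in\ell\,\Z[\beta]$, which is
impossible because $\ell\nmid N$. Next, the identity
$\pi^2=r(2v\pi-p)$ shows that $\pi(E[r])\subset C$. Both groups have
order $r$, so they are equal. Finally, $\pi$ acts on $E[N]$ as
multiplication by $rv$. By Lemma \ref{lemma: fixed points}, the triple
$(E,C,\alpha)$ is a rational point of $X$ for each of the $2G_N$
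choices of $\alpha$ with Weil pairing $\zeta$. As $\Z[\beta]$ has at
most six units, these triples give at least $G_N/3$ distinct points.
\end{proof}

It remains to choose the parameters so as to balance the genus against
the number of points.

\begin{theorem}\label{th: prescribed}
For every $\varepsilon>0$ there is $p_0$ with the following property.
If $p>p_0$ is prime, $0\le n\le p^{7/8}$ and
$g\ge p^{7/8+\varepsilon}$, then some curve over $\fp$ of genus $g$
has exactly $n$ rational points.
\end{theorem}

\begin{proof}
We may assume that $\varepsilon<1/8$. Let $N$ be the least odd integer
greater than $p^{1/8+\varepsilon/4}$, and put $v:=(N^2-1)/8$. This is
an integer prime to $N$. Hence there is an integer $m$ with
$$v^2<m\le2v^2\quad\text{and}\quad mN^2\equiv p\pmod{v^2}.$$
For large $p$ we have $mN^2\le N^6/32\le p/2$. The integer
$r:=(p-mN^2)/v^2$ thus satisfies
$$\frac{p}{2v^2}\le r\le\frac{p}{v^2},\qquad\frac p2\le rm\le2p.$$
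In particular, $2v+2\sqrt{p/r}\le(2+2\sqrt2)\,v<N^2$, and Proposition
\ref{prop: count} applies to $X:=X(r,N,N,v)$. Let $g_0$ be the genus
of $X$, and put $n_0:=|X(\fp)|$.

The sum in Proposition \ref{prop: count} has at most $\tau(4rm)$
terms. By \eqref{eq: Siegel}, both this sum and $h(-4rm)$ are
$p^{1/2+o(1)}$ as $p\to\infty$. Moreover $\nu(r)\le p^{1/2+o(1)}$, and
$G_N$ has order $N^3$. Therefore
$$n_0=N^3p^{1/2+o(1)}=p^{7/8+3\varepsilon/4+o(1)}.$$
By \eqref{eq: genus} we also have
$$g_0\le r\,\tau(r)N^3\le p^{1+o(1)}/N=p^{7/8-\varepsilon/4+o(1)}.$$
For large $p$ it follows that $n\le2n_0$ and $g\ge10g_0+4n_0+6$.
Proposition \ref{prop: covers} now provides the required curve.
\end{proof}

The constant $p_0$ is ineffective, because the proof uses \eqref{eq:
Siegel}. Theorems \ref{th: intro all q} and \ref{th: intro almost all}
do not depend on that estimate.

\end{document}
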